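\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmV}{Theorem V}
\newtheorem*{thmS}{Theorem S}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title[Uniform Bounds for Perfect Powers]{Uniform Bounds for Perfect Powers in Recurrence Sequences, and the Lebesgue--Nagell Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
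\keywords{Diophantine equations, perfect powers, linear recurrences, Lebesgue--Nagell, Ramanujan--Nagell, Vojta's inequality}
\subjclass[2020]{Primary 11D61, 11B37, Secondary 11J97, 11D45}

\begin{abstract}
We show that, apart from sequences of an explicit shape, the number of perfect powers in a primitive non-degenerate linear recurrence sequence is bounded in terms of the order of the sequence alone. We assume nothing about dominant roots, and we allow multiple roots and arbitrary exponents. We give a similar bound for powerful values of polynomials. We also show that the number of integer solutions of
\[
x^2+D=y^p, \qquad \text{$p\geq 5$ prime},
\]
counted by the value of $x$, has maximal order $\log\log|D|/\log\log\log|D|$. The proofs rest on the recently announced truncated height inequality of Vojta.
\end{abstract}
\maketitle

\section{Introduction}

Bugeaud, Mignotte and Siksek combined linear forms in logarithms with the modular method to find the perfect powers among the Fibonacci and Lucas numbers \cite{BMS1}, and to solve the Lebesgue--Nagell equation $x^2+D=y^n$ for $1\leq D\leq 100$ \cite{BMS2}. Both problems are instances of
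\begin{equation}\label{eqn:main}
u_n=y^p, \qquad \text{$p$ prime},
\end{equation}
where $u$ is a linear recurrence sequence; in the second, $u_n=n^2+D$. So is the generalized Ramanujan--Nagell equation, where $u_n=b^n-D$ and $p=2$. Each time, a long calculation ends in a very short list of solutions. Our aim is to show that the list has bounded length for all sequences of a given order, with exceptions that can be written down.

A \emph{recurrence of order $k$} over a number field $K$ is a sequence $u:\Z\to K$ of the form
\[
u_n=f_1(n)\alpha_1^n+\cdots+f_s(n)\alpha_s^n, \qquad \sum_j(1+\deg f_j)=k,
\]
with distinct \emph{roots} $\alpha_j\in\Qb^*$ and non-zero $f_j\in\Qb[x]$. It is \emph{non-degenerate} if no $\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity. It is an \emph{integer recurrence} if $u_n\in\Z$ for $n\geq 0$; the roots are then algebraic integers, by Fatou's lemma. An integer recurrence is \emph{primitive} if no prime divides $u_n$ for all large $n$.

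\begin{defn}
Let $p$ be a prime. We call $u$ \emph{$p$-special} if there are integers $a$ and $b\geq 1$, a polynomial $f\in\Qb[x]$, and a recurrence $\tilde u$ over some number field, such that
\[
u_{a+bn}=f(n)\,\tilde u_n^{\,p}\qquad\text{for all $n$}.
\]
We call $u$ \emph{$p$-exceptional} if this holds with an $f$ for which $y^p-f(x)$ is reducible, or defines a curve of genus at most $1$.
\end{defn}

\begin{thm}\label{thm:fixed}
For every $k$ there is a constant $C_1(k)$ with the following property. Let $u$ be a recurrence of order at most $k$ over a number field $K$ of degree at most $k$, and let $p$ be a prime. If $u$ is not $p$-exceptional, then $u_n$ is a $p$-th power in $K$ for at most $C_1(k)$ integers $n$.
\end{thm}

Next we let the exponent vary with $n$. A perfect power is an integer $y^p$ with $y\in\Z$ and $p$ prime.

\begin{thm}\label{thm:all}
Let $u$ be an integer recurrence that is not $p$-special for any $p$. Then $u_n$ is a perfect power for only finitely many $n\geq 0$. If moreover $u$ is primitive, non-degenerate and of order at most $k$, then the number of such $n$ is at most a constant $C_2(k)$.
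\end{thm}

\begin{cor}\label{cor:binary}
A non-degenerate recurrence over $\Q$ is not $p$-special for any $p$ if it has order $2$ and two roots, or if its minimal polynomial is irreducible of degree at least $2$. In particular, for all non-zero integers $A$, $B$, $D$ and all integers $b\geq 2$, the equation
\[
Ax^2+D=B\,b^n
\]
is soluble for at most $C_1(2)$ values of $n$.
\end{cor}

Polynomial sequences are $p$-special, so Theorem~\ref{thm:all} omits them. For these we have the following, where $\rad(a)$ is the product of the primes dividing $a$.

\begin{thm}\label{thm:poly}
Let $d\geq 2$ and $0<\eps<1$. For every $f\in\Z[X]$ of degree $d$, there are at most $C_3(d,\eps)$ integers $x$ such that
\[
f(x)\neq 0,\qquad \gcd\bigl(f(x),f'(x)\bigr)\leq d,\qquad \rad f(x)\leq |f(x)|^{1-1/d-\eps}.
\]
\end{thm}

Thus, subject to the condition on the gcd, a polynomial of degree $d\geq 3$ takes a bounded number of powerful values. The case $d=2$ covers the coprime solutions of the Lebesgue--Nagell equation. However, the tables of \cite{BMS2} also list solutions with common factors, and for these the answer is different. Let $\cN(D)$ be the number of integers $x$ such that $x^2+D=y^p$ for some integer $y$ and some prime $p\geq 5$.

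\begin{thm}\label{thm:LN}
There is an absolute constant $C_4$ such that
\[
1\leq \limsup_{|D|\to\infty}\ \cN(D)\,\frac{\log\log\log|D|}{\log\log|D|}\leq C_4 .
\]
\end{thm}

We use two deep results, both stated in Section~\ref{sec:prelim}. One is Schmidt's bound for the number of zeros of a recurrence. The other is Vojta's truncated height inequality for points of bounded degree, a proof of which was released this month in the preprint \cite{OAI}. We use it as a black box and have not checked that proof. All four Theorems depend on it. Our constants are not effective, so we do not solve any individual equation.

Vojta's inequality concerns one variety at a time, and its exceptional set is unknown. The difficulty is that recurrences of order $k$ do not lie in one algebraic family in a useful way, since their roots can satisfy multiplicative relations of arbitrary length. We pass to a limit of counterexamples, in which only the short relations survive. There Schmidt's theorem shows that the solutions supply as many algebraically independent points as we wish, and this avoids the exceptional set. We then apply the inequality to many solutions at once, so that the primes they share are paid for only once. An inequality for Jacobians (Section~\ref{sec:jac}) reduces the remaining geometry to a calculation at each place.

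\section{On the History of the Problem}

Peth\H{o} \cite{Petho}, and independently Shorey and Stewart \cite{SS}, used linear forms in logarithms to prove that a non-degenerate binary recurrence contains finitely many perfect powers. Shorey and Stewart also bounded $p$ in \eqref{eqn:main} for recurrences of any order with a simple dominant root. For fixed $p$, Corvaja and Zannier \cite{CZ} obtained finiteness from the Subspace Theorem, again with a dominant root. Bugeaud and Kaneko \cite{BK} proved finiteness for recurrences with irreducible characteristic polynomial. Without hypotheses on the roots there is Zannier's proof \cite{Zannier} of Pisot's conjecture, which describes the recurrences \emph{all} of whose terms are $p$-th powers. None of these results bounds the number of solutions in terms of the order alone. The model for such a bound is Schmidt's theorem \cite{Schmidt} on the equation $u_n=0$.

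For $x^2+D=b^n$, sharp bounds are known when $b$ is a prime not dividing $D$; see Bugeaud and Shorey \cite{BuSho}. For the Lebesgue--Nagell equation since \cite{BMS2} we refer to Bennett and Siksek \cite{BeSi}, and to Lombardo \cite{Lombardo}, who settled $D=-2$. Schinzel and Tijdeman \cite{ST} conjectured that a polynomial with three simple roots takes finitely many powerful values. For a \emph{fixed} polynomial, Theorem~\ref{thm:poly} is a known consequence of the $abc$ conjecture, due to Langevin and to Granville \cite{Granville}.

Finiteness for one fixed sequence is what one expects Vojta's inequality to give, and the main point of our Theorems is their uniformity. The idea of getting uniformity from fibre powers is due to Caporaso, Harris and Mazur \cite{CHM}, and was extended by Pacelli \cite{Pacelli} and Abramovich \cite{Abr}. For fixed $p$, the polynomial case of Theorem~\ref{thm:fixed} follows from \cite{CHM} and \cite{Pacelli}. The last case in the proof of Proposition~\ref{prop:simple} is a local form of Silverman's use of blow-ups to bound greatest common divisors \cite{Silverman}. Other applications of \cite{OAI} are in \cite{App1}, \cite{App2} and \cite{App3}.

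\section{Vojta's Inequality and Limit Fields}\label{sec:prelim}

\subsection{Heights}
For a place $v$ of a number field $K$ we put $\|x\|_v=|x|_v^{[K_v:\Q_v]/[K:\Q]}$. We write $h$ for the absolute logarithmic height. The height of a polynomial is the projective height of its coefficients. For finite $v$, with residue field of size $\mathrm{N}v$, put $\ell_v=(\log \mathrm{N}v)/[K:\Q]$, so that $\log\|x\|_v=-\ell_v\ord_v x$. For a finite set $S$ of finite places put $\ell(S)=\sum_{v\in S}\ell_v$. Let $\supp x$ be the set of finite places where $x\neq0$ is not a unit, and let $\Delta(K)=\log|\mathrm{disc}\,K|/[K:\Q]$. When degrees and numbers of variables are bounded, the following are standard, and we use them freely.
\begin{itemize}
\item $\ell(\supp x)\leq 2h(x)$.
\item If $K=\Q(x_1,\dots,x_t)$ then $\Delta(K)\ll 1+\sum h(x_i)$.
\item $h(UV)=h(U)+h(V)+O(1)$ for non-zero polynomials $U$, $V$.
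\item There are finitely many numbers of bounded height, and $h(x)\gg1$ unless $x$ is zero or a root of unity.
\end{itemize}

Let $X$ be a smooth projective variety over a number field $F$, and $D$ a simple normal crossings divisor on $X$. Let $\lambda_{D,v}$ be Weil functions for $D$, defined at finite places by a fixed integral model. For $P\in (X\setminus D)(K)$ let $N^{(1)}_K(D,P)$ be the sum of $\ell_v$ over the finite places of $K$ with $\lambda_{D,v}(P)>0$. At each such place $\lambda_{D,v}(P)\geq\ell_v$.

The next statement is Vojta's general $abc$ conjecture \cite{Vojta}. It is the bounded degree assertion of \cite[Theorem A]{OAI}, for which we rely on the accounts in \cite{App2} and \cite{App3}.

\begin{thmV}
Let $A$ be a big divisor on $X$, and let $e\geq1$ and $\eps>0$. There is a proper closed subset $Z$ of $X$, containing $D$, such that
\[
h_{K_X+D}(P)\leq N^{(1)}_K(D,P)+\Delta(K)+\eps h_A(P)+O(1)
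\]
whenever $[K:F]\leq e$ and $P\in (X\setminus Z)(K)$.
\end{thmV}

This is usually stated with $K=F(P)$. Enlarging $K$ does not decrease $N^{(1)}_K+\Delta(K)$, since the different has order at least $e_w-1$ at a place of ramification index $e_w$.

\begin{thmS}[Schmidt \cite{Schmidt}]
The number of zeros of a non-degenerate recurrence of order $k\geq 1$ is bounded in terms of $k$.
\end{thmS}

\subsection{Limits}
Each proof starts from a sequence of counterexamples, indexed by $\nu=1,2,\dots$. To avoid repeated passage to subsequences we fix a non-principal ultrafilter on the indices. A \emph{limit} object is a sequence of objects, two being identified if they agree for almost all $\nu$. Constant sequences are called \emph{standard}. Operations, such as heights and sums over places, are carried out for each $\nu$, and a relation holds if it holds for almost all $\nu$. Constants implied by $\ll$ and $O$ are standard.

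A \emph{limit field} is a sequence $K=(K_\nu)$ of number fields of bounded degree. Its elements form a field, namely the ultraproduct, and a finite extension of it is again a limit field. Polynomials over $K$ have standard degree. An element of $K$ that is transcendental over $\Q$ has height larger than every standard number. The limit subfield generated by some elements is formed for each $\nu$ separately. There are only finitely many limit subfields of $K$.

A \emph{limit set} is a sequence of finite sets. It is \emph{large} if its cardinality exceeds every standard number. A large set has uncountably many elements. If it is cut into a bounded number of limit sets, one of these is large.

\section{An Inequality for Jacobians}\label{sec:jac}

Let $K$ be a limit field, and let $x_1,\dots,x_N\in K$ be algebraically independent over $\Q$. Let $\cG\subset K^*$ be a finite set containing the $x_i$ and algebraic over $\Q(x_1,\dots,x_N)$. Differentials are taken in the ordinary finitely generated field $\Q(\cG)$.

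A \emph{frame} at a place $v$ is an $N$-tuple of differentials with non-zero wedge product $\omega_v$, each entry being either
\[
dg/g \quad\text{with $g\in\cG$},\qquad\text{or}\qquad dg\quad\text{with $g\in\cG$ and $\|g\|_v\leq 1$}.
\]
The frame is \emph{regular} if all its entries are of the second kind. We put
\[
J_v=\log\left\|\frac{\omega_v}{dx_1\wedge\dots\wedge dx_N}\right\|_v .
\]
A \emph{system of frames} is a choice, for each $\nu$, of a frame at every place of $K_\nu$, such that all but finitely many are regular and have $J_v=0$. We write $R$ for the limit set of finite places where the frame is not regular.

\begin{lem}\label{lem:jac}
For every system of frames and every standard $\eps>0$,
\[
\sum_v J_v\leq \ell(R)+\Delta(K)+\eps\sum_{g\in\cG}h(g)+O(1).
\]
\end{lem}
\begin{proof}
Let $F$ be the algebraic closure of $\Q$ in $\Q(\cG)$. Choose a smooth projective model $X/F$ of $\Q(\cG)$ on which each non-constant $g\in\cG$ is a morphism to $\PP^1$, with all their zeros and poles in a simple normal crossings divisor $D$. The divisor $A=\sum g^*(\infty)$ is big. The inclusion $\Q(\cG)\subset K$ defines a point $P=(P_\nu)$ of $X(K)$ lying on no standard proper closed subset. So Theorem~V applies to $P_\nu$ for almost all $\nu$.

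Give $K_X$ an adelic metric, and $K_X+D$ the metric obtained from this and $\lambda_D$. The form $dg/g$ is a global section of $\Omega^1_X(\log D)$. The form $dg$ is a global section of $\Omega^1_X(2g^*(\infty))$, and the canonical section of $g^*(\infty)$ has norm $1$ where $\|g\|_v\leq1$. Global sections have bounded norm. Hence there are $c_v\geq 0$, with $\sum c_v=O(1)$, such that $\log\|\omega_v(P)\|_v\leq c_v$ in the metric of $K_X+D$. For a regular frame the same bound holds in the metric of $K_X$, so in the metric of $K_X+D$ we have $\log\|\omega_v(P)\|_v\leq c_v-\lambda_{D,v}(P)$.

Now $h_{K_X+D}(P)=-\sum_v\log\|(dx_1\wedge\dots\wedge dx_N)(P)\|_v$. Therefore
\[
\sum_vJ_v\leq h_{K_X+D}(P)-\sum_{v\notin R,\ v\nmid\infty}\lambda_{D,v}(P)+O(1).
\]
The last sum is at least $N_K^{(1)}(D,P)-\ell(R)$, and Theorem~V finishes the proof.
\end{proof}

Now let $\cG$ be a finite set of non-zero rational functions in $K(X_1,\dots,X_N)$, containing the $X_i$, and let $P\in K^N$. We define frames \emph{at $P$} in the same way. The differentials are taken over $K$, the condition for an entry $dg$ is $\|g(P)\|_v\leq 1$, and $J_v$ is computed from the value of $\omega_v/(dX_1\wedge\dots\wedge dX_N)$ at $P$. Given a limit set $S$ of finite places, the \emph{gain} of a system of frames is
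\[
\sum_vJ_v-\ell(R\setminus S).
\]
Thus places in $S$ cost nothing.

\begin{prop}\label{prop:many}
Let $B\geq 1$ be a limit real number that bounds $\ell(S)$, $\Delta(K)$ and the heights of the coefficients of the functions in $\cG$. Let $\cP\subset K^N$ be a large set that meets every hypersurface over $K$ in finitely many points. Let $\delta>0$ be standard. Then it is impossible that all but finitely many $P\in\cP$ have a system of frames with gain at least $\delta\,(B+h(P))$.
\end{prop}
\begin{proof}
Suppose they do. Let $L$ be the ordinary field generated by the coefficients, and let $b_1,\dots,b_a$ be a transcendence basis of $L$ chosen among them. Fix a standard $r>4(2a+2)/\delta$. There are countably many hypersurfaces over a countable subfield of $K$, and $\cP$ is uncountable. So we can choose $P_1,\dots,P_r\in\cP$, each with a system as above, such that the coordinates of $P_i$ are algebraically independent over $L(P_1,\dots,P_{i-1})$. Put $\Sigma=\sum_i(B+h(P_i))$. This exceeds every standard number.

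We apply Lemma~\ref{lem:jac}, taking as independent elements the $b_j$ and the coordinates of the $P_i$, and adjoining all the $g(P_i)$. At each place we join the $r$ given frames. We add the entry $db_j$ at finite places where $b_j$ is a unit, and $db_j/b_j$ elsewhere. The Jacobian matrix is block triangular, and the $b_j$ contribute nothing to $\sum J_v$, by the product formula. The finite places where the frame is not regular lie in $S$, in some $\supp b_j$, or in some $R_i\setminus S$. As $h(g(P_i))\ll B+h(P_i)$, we obtain
\[
\delta\Sigma\leq(2a+2)B+C\eps\Sigma+O(1),
\]
where $C$ is standard and independent of $\eps$. Since $rB\leq\Sigma$, each term on the right is at most $\delta\Sigma/4$ when $\eps$ is small. This is a contradiction.
\end{proof}

\section{Removing the Twist}

We shall meet equations $c\gamma^m\varphi(m)=y^p$ with no control over $c$, $\gamma$ or their field. Two of the solutions suffice to eliminate them.

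\begin{lem}\label{lem:twist}
Let $K_0\subset K$ be limit fields, $p$ a limit prime, and $c,\gamma\in K^*$. Let $\cM$ be a large set of integers and $\varphi:\cM\to K_0^*$ a limit function, such that $c\gamma^m\varphi(m)$ is always a $p$-th power in $K$. Then there is a large $\cM'\subset\cM$ with the following property. If $\kappa\in K_0^*$, if $m_1\neq m_2$ lie in $\cM'$, and if $\kappa\varphi(m_1)$ and $\kappa\varphi(m_2)$ are units at a finite place $v$ of $K_0$, then
\[
p\mid\ord_v\bigl(\kappa\varphi(m)\bigr)\qquad\text{for all $m\in\cM'$}.
\]
\end{lem}
\begin{proof}
Suppose $p\leq[K:\Q]$. We may take all $m$ congruent modulo $p$, so that the ratios $\varphi(m)/\varphi(m')$ lie in $K^{*p}\cap K_0$. The group $(K^{*p}\cap K_0)/K_0^{*p}$ embeds in $H^1(\mathrm{Gal}(K'/K_0),\mu_p(K'))$, where $K'$ is the normal closure of $K$, so it has bounded order. Hence on a large subset all the ratios lie in $K_0^{*p}$, which suffices.

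Suppose $p>[K:\Q]$. Choose $\cM'$ so that its elements are all congruent, or pairwise incongruent, modulo $p$. Let $w$ be a place of $K$ over $v$. The affine function $m\mapsto\ord_w(c\kappa^{-1}\gamma^m)$ vanishes modulo $p$ at $m_1$ and $m_2$, and so in either case on all of $\cM'$. Thus $p\mid\ord_w(\kappa\varphi(m))$. Finally, $p$ does not divide the ramification index of $w$ over $v$.
\end{proof}

\section{Points on the Line: Method I}

Let $d\geq2$, and let $a_1=0$, $a_2=1$, $a_3,\dots,a_d$ be distinct elements of $K$. For $z\in K$ different from the $a_j$, put
\[
\psi(z)=h\Bigl(\frac1{z-a_1}:\dots:\frac1{z-a_d}\Bigr),\qquad R(z)=\bigcup_j\supp(z-a_j).
\]
Put $S_0=\bigcup_{i\neq j}\supp(a_i-a_j)$. Each ratio $(z-a_j)/z$ has height at most $\psi(z)$. Taking $j=2$ first, we see that
\begin{equation}\label{eqn:psi}
h(z),\quad h(a_j),\quad \ell(S_0),\quad \ell(R(z))\ \ll\ \psi(z)+1.
\end{equation}

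\begin{prop}\label{prop:line}
{\rm (Method I)} Let $\cZ$ be a large set of such $z$, and $S$ a limit set of finite places, with $\ell(S)+\Delta(K)\ll\psi(z)+1$ on $\cZ$. Let $\delta>0$ be standard. Then it is impossible that
\[
\ell(R(z)\setminus S)\leq(1-\delta)\psi(z)+O(1)\qquad\text{for all $z\in\cZ$}.
\]
\end{prop}
\begin{proof}
At a finite place outside $R(z)$ take the regular frame $dX$. At any other place take $d(X-a_j)/(X-a_j)$, with $\|z-a_j\|_v$ minimal. Then $\sum J_v=\psi(z)$, so the gain would be at least $\delta\psi(z)-O(1)$. Only finitely many $z$ have $\psi(z)$ below a given standard bound. In view of \eqref{eqn:psi}, this contradicts Proposition~\ref{prop:many}.
\end{proof}

At a place $v\in R(z)\setminus S_0$, the point $z$ is congruent to exactly one of $a_1,\dots,a_d,\infty$. Let $t_v$ be $\ord_v(z-a_j)$ or $-\ord_vz$, accordingly.

\begin{lem}\label{lem:count}
We have $\displaystyle\sum_{v\in R(z)\setminus S_0}t_v\ell_v\leq\frac{d+1}{d-1}\,\bigl(\psi(z)+\log2\bigr)$.
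\end{lem}
\begin{proof}
Put $w_j=1/(z-a_j)$ and $w_\infty=0$. For distinct $i,j\in\{1,\dots,d,\infty\}$, the product formula gives
\[
\psi(z)=\sum_v\log\frac{\max_l\|w_l\|_v}{\|w_i-w_j\|_v}.
\]
The terms at finite places are non-negative, and the others add up to at least $-\log2$. For finite $i,j$ we have $w_i-w_j=(a_i-a_j)w_iw_j$. It follows that if $v\notin S_0$, and $z$ is congruent to a point with index other than $i$ and $j$, then the term at $v$ equals $t_v\ell_v$. Now average over the pairs $\{i,j\}$. A given index is avoided by a proportion $(d-1)/(d+1)$ of them.
\end{proof}

\subsection{Results I: proof of Theorem~\ref{thm:poly}}
If the Theorem fails, we get a limit polynomial $f$ of degree $d$ and a large set $\cM$ of solutions $x$. If $g^2\mid f$ in $\Z[X]$ with $g$ non-constant, then $0<|g(x)|\leq d$ on $\cM$, which is impossible. So $f=c\prod(X-\xi_j)$ with distinct $\xi_j$ in a limit field $K$. Put
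\[
a_j=\frac{\xi_j-\xi_1}{\xi_2-\xi_1},\qquad z_x=\frac{x-\xi_1}{\xi_2-\xi_1}.
\]
The numbers $w_j=1/(x-\xi_j)$ have sum $f'(x)/f(x)$ and product $c/f(x)$, and
\[
\psi(z_x)=\sum_v\Bigl(\log\max_j\|w_j\|_v-\frac1d\log\|c/f(x)\|_v\Bigr).
\]
Every term is non-negative. At a finite place the term is also at least $\log\|f'(x)\|_v-(1-1/d)\log\|f(x)\|_v$. So at a finite place it is at least
\[
\log\max\{\|f(x)\|_v,\|f'(x)\|_v\}-(1-1/d)\log\|f(x)\|_v .
\]
Summing, $\psi(z_x)\geq(1-1/d)\log|f(x)|-\log d$, and hence
\begin{equation}\label{eqn:rad}
\log\rad f(x)\leq(1-\eps)\psi(z_x)+\log d.
\end{equation}

Shrink $\cM$ so that the limit field $K_0$ generated by the $a_j$ and $z_x$ is independent of $x$. Let $x_0\in\cM$ minimize $\psi(z_x)$. In $K_0$, let $S$ consist of $S_0$, $R(z_{x_0})$ and the places over the primes up to $d$. By \eqref{eqn:psi} we have $\ell(S)+\Delta(K_0)\ll\psi(z_x)+1$ on $\cM$.

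We claim that every $v\in R(z_x)\setminus S$ divides $f(x)$. Extend $|\cdot|_v$ to $K$ and put $\varrho=|\xi_2-\xi_1|_v$. Since $v\notin R(z_{x_0})$, we have $|x_0-\xi_j|_v=\varrho$ for all $j$. If $\varrho<1$, then $v$ divides $f(x_0)$ and $f'(x_0)$, which is excluded. If $\varrho>1$, then $|x-\xi_j|_v=\varrho$ for all $j$, contrary to $v\in R(z_x)$. So $\varrho=1$. Then all $|x-\xi_j|_v$ are at most $1$, and one is smaller, which proves the claim.

Thus $\ell(R(z_x)\setminus S)\leq\log\rad f(x)$, and \eqref{eqn:rad} contradicts Proposition~\ref{prop:line}. \qed

\section{Simple Prime Factors: Method II}

Let $\rho\geq1$. We call $\beta=(\beta_1,\dots,\beta_\rho)\in(K^*)^\rho$ \emph{independent} if $\beta^e=\prod\beta_l^{e_l}$ is not a root of unity for any non-zero \emph{standard} $e\in\Z^\rho$. Let $T=(T_1,\dots,T_\rho)$, and let $W\in K[z,T]$ be a square-free polynomial such that the differences of the exponents of $T$ occurring in $W$ span $\Q^\rho$. For a limit integer $m$ put
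\[
P_m=(m,\beta_1^m,\dots,\beta_\rho^m),\qquad W_m=W(z+m,\beta_1^mT_1,\dots,\beta_\rho^mT_\rho),\qquad s(m)=h(W_m).
\]
For each exponent $e$ occurring in $W$, the leading coefficient in $z$ of the coefficient of $T^e$ is multiplied by $(\beta^e)^m$ in passing from $W$ to $W_m$. So $|m|\,h(\beta^{e-e'})\leq s(m)+s(0)$ for any two such exponents, and therefore
\begin{equation}\label{eqn:size}
|m|\,h(\beta_l)\ll s(m)+s(0)\qquad(1\leq l\leq\rho).
\end{equation}

\begin{prop}\label{prop:simple}
{\rm (Method II)} Let $\beta$ be independent, $\cM$ a large set of non-zero integers, and $S$ a limit set of finite places. Suppose that $\ell(S)$, $\Delta(K)$ and the heights of the coefficients of $W$ are all $\ll s(m)+1$ on $\cM$. Then there are $m\in\cM$ and a finite place $v\notin S$ with $\ord_vW(P_m)=1$.
\end{prop}
\begin{proof}
Suppose not. We shall contradict Proposition~\ref{prop:many} with $N=\rho+1$ and $\cP=\{P_m:m\in\cM\}$. If $Q\in K[z,T]$ is non-zero, then $m\mapsto Q(P_m)$ is, for almost all $\nu$, a non-degenerate recurrence of bounded order. By Theorem~S, the set $\cP$ meets each hypersurface in finitely many points. We may thus assume that none of the finitely many non-zero polynomials below vanishes at $P_m$. Since $h(\beta_l)\gg1$, we get from \eqref{eqn:size} that
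\begin{equation}\label{eqn:size2}
|m|,\quad h(\beta_l),\quad h(P_m)\ \ll\ s(m)+1 .
\end{equation}

\emph{Preparation.} Let $q$ be the total degree of $W$. Choose $\Q$-linear coordinates $x_1,\dots,x_N$ in place of $(z,T)$ so that $x_N^q$ occurs in $W$. As $W$ is square-free, the resultant $A(x_1,\dots,x_{N-1})$ of $W$ and $\partial W/\partial x_N$ with respect to $x_N$ is non-zero. After a further change of $x_1,\dots,x_{N-1}$, we may suppose that $x_{N-1}^{\deg A}$ occurs in $A$.

Add to $S$ the supports of the $\beta_l$, of the non-zero coefficients of $A$, and of those of $W$ in both coordinate systems. Add also the places over the primes up to $q^2$, and over the primes at which the change of coordinates is not integrally invertible. The hypotheses still hold.

Write $\|W_m\|_v$ for the largest absolute value of a coefficient, and put
\[
\lambda_v=\log\frac{\|W_m\|_v}{\|W(P_m)\|_v},\qquad\text{so that}\qquad\sum_v\lambda_v=s(m).
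\]
It is convenient to use $J_v'=J_v+\sum_l\log\|\beta_l^m\|_v$, which has the same sum as $J_v$. The \emph{basic frame} is
\[
(dz,dT_1,\dots,dT_\rho),\qquad\Bigl(dz,\frac{dT_1}{T_1},\dots,\frac{dT_\rho}{T_\rho}\Bigr),\qquad\Bigl(\frac{dz}z,\frac{dT_1}{T_1},\dots,\frac{dT_\rho}{T_\rho}\Bigr)
\]
at finite places outside $S$, at places in $S$, and at infinite places, respectively. It always has $J_v'=-\log^+\|m\|_v$.

\emph{A frame available at every place.} For a multi-index $\mu=(\mu_0,\dots,\mu_\rho)$ let $Q_\mu=(\partial^\mu W_m)(0,1,\dots,1)$, and put $M_i=\max_{|\mu|\leq i}\|Q_\mu\|_v$. Then $M_0=\|W(P_m)\|_v$. By Taylor's formula and the triangle inequality, there are $c_v\geq0$ such that
\[
\log(M_q/M_0)\geq\lambda_v-c_v,\qquad\lambda_v\geq-c_v,\qquad\sum_vc_v=O(1),
\]
and $c_v=0$ at finite places outside $S$. Suppose $\lambda_v>c_v$. Then some ratio $M_{i+1}/M_i$ has logarithm at least $(\lambda_v-c_v)/q$. So there are $\mu$, and $\mu'$ obtained by adding $1$ to some $\mu_l$, with
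\[
\log\|Q_{\mu'}/Q_\mu\|_v\geq(\lambda_v-c_v)/q .
\]
Put $g=\partial^\mu W$. The quotient $Q_{\mu'}/Q_\mu$ is the value at $P_m$ of $g^{-1}\partial g/\partial z$ if $l=0$, and of $g^{-1}T_l\,\partial g/\partial T_l$ otherwise. Replace the corresponding entry of the basic frame by $dg/g$. The new frame has
\begin{equation}\label{eqn:chain}
J'_v\geq\frac{\lambda_v-c_v}{q}-\log^+\|m\|_v .
\end{equation}
If $\lambda_v\leq c_v$, the basic frame itself satisfies \eqref{eqn:chain}.

\emph{Choice of frames.} Let $G_v$ be the contribution of $v$ to the gain. Thus $G_v=J_v'-\ell_v$ if $v\in R\setminus S$, and $G_v=J_v'$ otherwise. We claim that we can always arrange
\begin{equation}\label{eqn:local}
G_v\geq\frac{\lambda_v}{2q}-2c_v-\log^+\|m\|_v .
\end{equation}
For $v$ infinite or in $S$, this follows from \eqref{eqn:chain}. At any other place, $P_m$ is integral and $\lambda_v=t\ell_v$, where $t=\ord_vW(P_m)\geq0$. By assumption $t\neq1$. There are four cases.
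\begin{itemize}
\item If $t=0$, take the basic frame.
\item If $t\geq2q$, then \eqref{eqn:chain} gives $G_v\geq(t/q-1)\ell_v\geq t\ell_v/(2q)$.
\item Suppose $2\leq t<2q$ and some first partial derivative of $W$ is a unit at $P_m$. Replace the corresponding entry of the basic frame by $dW/W$. Then $G_v=(t-1)\ell_v\geq t\ell_v/2$.
\item Suppose $2\leq t<2q$ and no first partial derivative is a unit at $P_m$. Then $A(P_m)\equiv0\pmod v$. The last non-zero derivative of $A$ with respect to $x_{N-1}$ is a unit. So among $A$ and these derivatives there is a polynomial $f$ with $f(P_m)\equiv0$ and $(\partial f/\partial x_{N-1})(P_m)$ a unit. In the same way, among $W$ and its derivatives with respect to $x_N$, there is $g$ with $g(P_m)\equiv0$ and $(\partial g/\partial x_N)(P_m)$ a unit. As $f$ does not involve $x_N$, the Jacobian of $(x_1,\dots,x_{N-2},f,g)$ is a unit at $P_m$. If $\ord_vf(P_m)\leq\ord_vg(P_m)$, take the frame
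\[
\bigl(dx_1,\dots,dx_{N-2},\,df,\,d(g/f)\bigr),
\]
and otherwise interchange $f$ and $g$. This frame is regular, and its Jacobian is a unit divided by $f(P_m)$, or by $g(P_m)$. Hence $G_v\geq\ell_v>t\ell_v/(2q)$.
\end{itemize}
This proves \eqref{eqn:local}. The functions used belong to a finite set independent of $m$, and their coefficients have height $\ll s(m)+1$. Summing \eqref{eqn:local}, the gain is at least
\[
\frac{s(m)}{2q}-\log|m|-O(1).
\]
By \eqref{eqn:size2} this is at least $(s(m)+1)/(4q)$ for all but finitely many $m$, and we have contradicted Proposition~\ref{prop:many}.
\end{proof}

\section{Completion of the Proof of Theorems~\ref{thm:fixed} and~\ref{thm:all}}

\subsection{Factorization in the limit}\label{sec:factor}
A failure of either Theorem gives a limit recurrence $u$ of bounded order and a large set of solutions $n$. Take a limit field $K$ containing the field of definition, the roots, and the coefficients of the $f_j$. Let $M$ be a standard integer divisible by the order of every root of unity in $K$. Some class $n=a+Mm$ contains a large set of solutions, and we let $\cM$ be the set of these $m$.

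The products of the $\alpha_j^M$ with standard exponents form a finitely generated group containing no root of unity except $1$. A basis $\beta$ of this group is independent (or empty). We have $u_{a+Mm}=U(P_m)$ for a Laurent polynomial $U\in K[z,T^{\pm1}]$. It is non-zero, since otherwise $u$ is $p$-exceptional for all $p$. By Theorem~S we may discard the $m$ with $U(P_m)=0$. After a finite extension of $K$,
\[
U=c\,T^{e}\prod_jU_j^{e_j},
\]
where the $U_j$ are absolutely irreducible and not associate, and the $e_j$ are standard positive integers. We call $U_j$ \emph{exponential} if at least two exponents of $T$ occur in it. The other $U_j$ may be taken to be of the form $z-\xi_j$.

Let $I$ be a set of indices containing an exponential factor. We make the following normalization. Consider the lattice generated by the differences of the exponents within each $U_j$, for $j\in I$. Replace $T$ and $\beta$ by the monomials corresponding to a basis of this lattice; $\beta$ remains independent. After multiplication by constants and monomials, the $U_j$ with $j\in I$ become distinct irreducible polynomials in $z$ and the new $T$, each with a coefficient equal to $1$. Put
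\[
W=\prod_{j\in I}U_j,\qquad\varphi(m)=\prod_{j\in I}U_j(P_m)^{e_j}.
\]
Then $W$ is as in Method II, and
\begin{equation}\label{eqn:factor}
u_{a+Mm}=c\,\gamma^m\varphi(m)\cdot(\text{the factors with $j\notin I$})
\end{equation}
for some $c,\gamma\in K^*$. Let $K_0$ be the limit field generated by $\beta$ and the coefficients of the $U_j$ with $j\in I$.

To \emph{centre} at $m_1\in\cM$ is to replace $a$ by $a+Mm_1$, $m$ by $m-m_1$, and each $U_j$ by $U_j(z+m_1,\beta^{m_1}T)$, rescaled to have a coefficient $1$. This multiplies $\varphi$ by a constant in $K_0^*$, and changes neither $K_0$ nor the value of $s$ at a given solution. Suppose we centre at an element minimizing $s$. Then $h(W)=s(0)\leq s(m)$, and with \eqref{eqn:size} we get
\begin{equation}\label{eqn:centred}
h(U_j)\ \ (j\in I),\quad h(\beta_l),\quad\Delta(K_0),\quad h(\varphi(0)),\quad h(\varphi(m))\ \ll\ s(m)+1
\end{equation}
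for all non-zero $m\in\cM$. Let $S_1$ be the union of the supports in $K_0$ of the $\beta_l$, of $\varphi(0)$, and of the non-zero coefficients of these $U_j$. Outside $S_1$ each $U_j(P_m)$ is integral. Hence
\begin{equation}\label{eqn:one}
v\notin S_1,\ \ \ord_vW(P_m)=1\quad\Longrightarrow\quad\ord_v\varphi(m)=e_j\ \text{ for some $j\in I$}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:fixed}}
Here $p$ is a limit prime, and we take $I=\{j:p\nmid e_j\}$. The factors with $j\notin I$ contribute $p$-th powers.

\emph{Case 1: some $U_j$ with $j\in I$ is exponential.} By \eqref{eqn:factor}, Lemma~\ref{lem:twist} applies, and we replace $\cM$ by $\cM'$. Let $m_1$, $m_2$ be elements with the smallest and the next smallest value of $s$, and centre at $m_1$. Put $S=S_1\cup\supp\varphi(m_2)$. By \eqref{eqn:centred}, Proposition~\ref{prop:simple} applies over $K_0$ to $S$ and the remaining elements of $\cM$. By \eqref{eqn:one} we get $m$ and $v\notin S$ with $p\nmid\ord_v\varphi(m)$. This contradicts Lemma~\ref{lem:twist}.

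\emph{Case 2: no $U_j$ with $j\in I$ is exponential.} Then $u$ is $p$-special, with $f(x)=\prod_{j\in I}(x-\xi_j)^{e_j}$, and $c\gamma^mf(m)$ is a $p$-th power on $\cM$ for some $c,\gamma\in K^*$. Since $u$ is not $p$-exceptional, the curve $y^p=f(x)$ is irreducible of genus at least $2$. If it has $d+1$ branch points over $\PP^1$, the Riemann--Hurwitz formula gives
\begin{equation}\label{eqn:hyp}
p\,(d-1)\geq d+2 .
\end{equation}
Choose a M\"obius transformation $\sigma$ over $K$ that takes the branch points to $a_1=0$, $a_2=1$, $a_3,\dots,a_d$ and $\infty$. Comparing divisors, $f$ is equal to $\prod(\sigma-a_j)^{e'_j}$ up to a constant and a $p$-th power in $K(x)$. Here the $e'_j$ are standard integers, and $p$ divides neither any $e'_j$ nor $\sum e'_j$.

Put $z_m=\sigma(m)$ and $\varphi(m)=\prod(z_m-a_j)^{e'_j}$. Shrink $\cM$ so that the limit field $K_0$ generated by the $a_j$ and $z_m$ is independent of $m$, and then shrink it as in Lemma~\ref{lem:twist}. Let $m_1$, $m_2$ give the two smallest values of $\psi(z_m)$, and put $S=S_0\cup R(z_{m_1})\cup R(z_{m_2})$. For the remaining $m$ we have $\ell(S)+\Delta(K_0)\ll\psi(z_m)+1$.

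If $v\in R(z_m)\setminus S$, then $\ord_v\varphi(m)$ is $e'_jt_v$ or $-t_v\sum e'_j$. So $p\mid t_v$, by Lemma~\ref{lem:twist}. Lemma~\ref{lem:count} and \eqref{eqn:hyp} now give
\[
\ell(R(z_m)\setminus S)\leq\frac{d+1}{d+2}\,\bigl(\psi(z_m)+\log2\bigr),
\]
which contradicts Proposition~\ref{prop:line}. \qed

\subsection{Proof of Theorem~\ref{thm:all}}
Now let $I$ be the set of all indices. Some factor is exponential, as $u$ is not special. Thus $u_{a+Mm}=c\gamma^m\varphi(m)$. Put $E=[K:\Q]\max e_j$. By Theorem~\ref{thm:fixed} we may discard the finitely many $m$ for which this term is a $p$-th power with $p\leq E$. It is then enough to find $m\in\cM$ and a place $w$ of $K$ such that
\begin{equation}\label{eqn:goal}
0<\ord_w u_{a+Mm}\leq E .
\end{equation}

For the first assertion, $u$ is a standard sequence, and we may take $a$, $c$, $\gamma$, $\beta$ and the $U_j$ standard. We do not centre. Apply Proposition~\ref{prop:simple} over $K$, with $S$ the union of the supports of $c$, $\gamma$, the $\beta_l$ and the non-zero coefficients of the $U_j$. The quantities in its hypothesis are all $O(1)$, and we obtain \eqref{eqn:goal}.

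For the second assertion, centre at an element of $\cM$ minimizing $s$; then $a\geq0$. By \eqref{eqn:centred}, Proposition~\ref{prop:simple} applies over $K_0$, with $S$ consisting of $S_1$ and the places dividing $M$. By \eqref{eqn:one} it gives $m$ and $v\notin S$ with $\ord_v\varphi(m)=e_j$. Let $w$ be a place of $K$ over $v$. To get \eqref{eqn:goal}, it remains to show that $\gamma$ and $c$ are units at $w$.

Since $u$ is non-degenerate, the $\alpha_j^M$ are distinct, and each is $\gamma$ times a monomial in $\beta$. So all the $\alpha_j$ have the same order at $w$, namely $(\ord_w\gamma)/M$, and this is non-negative. If it were positive, then $\ord_wu_n$ would tend to infinity with $n$, contrary to primitivity. Hence $\gamma$ and the $\alpha_j$ are units at $w$.

The polynomials $g_j(z)=f_j(a+Mz)\alpha_j^a$ are the coefficients of the monomials in $T$ in $c\prod U_i^{e_i}$, and
\[
u_n=\sum_jg_j\Bigl(\frac{n-a}{M}\Bigr)\alpha_j^{n-a}.
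\]
So $\ord_wu_n\geq\ord_wc$ for all $n$, and primitivity gives $\ord_wc\leq0$. On the other hand $c\,\varphi(0)=u_a$ is an integer and $\varphi(0)$ is a unit at $w$. Hence $\ord_wc=0$. \qed

\subsection{Proof of Corollary~\ref{cor:binary}}
Suppose $u_{a+bn}=f(n)\tilde u_n^{\,p}$. Passing to a sub-progression, we may assume that the roots on both sides generate a torsion-free group $\Gamma$. The identity then holds in the group ring $\Qb[n][\Gamma]$. The left side has constant coefficients and at least two terms. So $f$ is constant, and $\tilde u$ has constant coefficients and at least two terms.

Order $\Gamma$ by a generic linear form, and let $\eta$, $\eta'$ be the largest and the next largest root of $\tilde u$. Then $\eta^{p-1}\eta'$ is a root of $\tilde u^{\,p}$. It lies strictly between $\eta^p$ and $\eta'^p$, so it is not a vertex of the Newton polytope of $\tilde u^{\,p}$. But every root of the left side is a vertex. This is clear when there are two roots. In the irreducible case it holds because the Galois group acts linearly on $\Qb^*\otimes\Q$ and permutes the roots transitively. This is a contradiction. For the last assertion, apply Theorem~\ref{thm:fixed} to $u_n=(Bb^n-D)/A$ with $p=2$. \qed

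\section{Examples}

\begin{ex}
Exceptional sequences must be excluded from Theorem~\ref{thm:fixed}. In genus $0$, the sequence $2n^2+1$ contains infinitely many squares. In genus $1$, the curve $y^2=x^3+17$ has infinitely many rational points. Clearing the denominators of many of them shows that the number of squares in $n^3+17t^6$ is unbounded as $t$ varies.
\end{ex}

\begin{ex}\label{ex:crt}
Let $w_1,\dots,w_r$ be positive integers, and $p_1,\dots,p_r$ distinct odd primes with product $\Pi$. Choose $0<b_j<\Pi$ such that $p_j\mid 2b_j+1$, and $p_i\mid b_j$ for $i\neq j$. Put $t=\prod w_j^{b_j}$. Then $t^2w_j$ is a $p_j$-th power for every $j$. So a suitable multiple of the Fibonacci sequence contains as many perfect powers as we please, and primitivity cannot be dropped from the second part of Theorem~\ref{thm:all}.
\end{ex}

\section{The Lebesgue--Nagell Equation: Proof of Theorem~\ref{thm:LN}}

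For the lower bound, use Example~\ref{ex:crt} with $w_j=j^2+1$ and the first $r$ primes from $5$ on, and put $D=t^2$. Then $(jt)^2+D$ is a $p_j$-th power, so $\cN(D)\geq r$. Also $\log D\leq2r\Pi\log(r^2+1)$, whence $\log\log D\leq(1+o(1))\,r\log r$. This gives the first inequality.

For the upper bound we may ignore solutions with $xy=0$. Put
\[
z=-x^2/D,\qquad 1-z=y^p/D,\qquad L=\log\rad(D).
\]
The number of $x$ with $h(z)<2$ is absolutely bounded. We divide the others into two classes.

\emph{Solutions with $h(z)\geq L/8$.} Take $K=\Q$ and $d=2$ in Method I, with $S$ the set of primes dividing $D$. Then $\psi(z)=h(z)+O(1)$ and $\ell(S)\leq8h(z)$. A prime in $R(z)\setminus S$ divides the numerator of $z$ at least twice, or that of $1-z$ at least five times. So $\ell(R(z)\setminus S)\leq\frac7{10}\psi(z)+O(1)$. If the number of these solutions were unbounded as $D$ varies, we would contradict Proposition~\ref{prop:line}.

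\emph{Solutions with $2\leq h(z)<L/8$.} If $l\mid D$ is a prime and $p\nmid\ord_lD$, then $l\in\supp(1-z)$. Now $\ell(\supp(1-z))\leq2(h(z)+\log2)<L/2$. Hence
\[
\sum_{l\mid D,\ \ p\,\mid\,\ord_lD}\log l\ \geq\ \frac L2 .
\]
Multiply by $\log p$, and sum over the exponents $p$ that occur in this class:
\[
\frac L2\sum_p\log p\ \leq\ \sum_{l\mid D}\log l\cdot\log\ord_lD\ \leq\ L\log\Bigl(\frac{\log|D|}{\log 2}\Bigr).
\]
So the product of these $p$ is at most $(\log|D|/\log2)^2$, and their number is $\ll\log\log|D|/\log\log\log|D|$.

It remains to bound the number of solutions for one $p\geq5$. Suppose $(a+bn)^2+D=f(n)\tilde u_n^{\,p}$. On a sub-progression this is an identity in a group ring $\Qb[n][\Gamma]$ as above, and there it forces $\tilde u^{\,p}$ to be constant. So $f$ is a quadratic with distinct roots, and $y^p=f(x)$ has genus $(p-1)/2\geq2$. Thus $n^2+D$ is not $p$-exceptional, and by Theorem~\ref{thm:fixed} each $p$ contributes at most $C_1(3)$ values of $x$. \qed

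\end{document}
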